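\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{natbib}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{condition}{Condition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Wb}{\overline{W}}

\begin{document}

\title{When is the Score Test for Marks in Hawkes Processes Asymptotically Chi-Squared?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The score statistic for the hypothesis that marks do not affect the intensity of a Hawkes process is shown to be asymptotically chi-squared as soon as the largest leverage of the observed marks tends to zero. The marks are sampled from an independent process which need not be stationary or ergodic and need not have any moment. Marks indexed by event number are covered under one further condition. The decay function may be a power law with infinite mean. For i.i.d.\ marks the leverage condition is also necessary, so that for a scalar mark the chi-squared limit holds exactly on the domain of attraction of the normal law. With exponential decay and i.i.d.\ marks the test is also shown to be consistent against fixed monotone alternatives.
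\end{abstract}

\section{Introduction}\label{sec:intro}

The self exciting processes of \cite{Hawkes1971} are a standard description of clustered events such as earthquakes \citep{Ogata1988} and orders on financial markets \citep{Bacry2015}. The events usually carry marks, for instance magnitudes, volumes or prices, and the modeller has to decide which of these change the excitation. With event times $0<t_1<t_2<\cdots$ and marks $\x_i$, the usual model has intensity
\begin{equation}\label{eq:marked}
\lambda_g(t)=\eta+\vartheta\sum_{t_i<t}w(t-t_i;\alpha)\,g(\x_i;\phi,\psi).
\end{equation}
Here $w$ is a probability density on $(0,\infty)$, $\phi$ is the parameter of the law of the marks, and the boost is $g=h(\x;\psi)/\E_\phi[h(\x;\psi)]$ with $\psi\in\R^r$ and $h(\cdot;0)=1$. \cite{Richards2019} proposed the score test of $H_0:\psi=0$. It needs only one fit of the unmarked process, however many marks are screened.

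The closest work to ours is \cite{CDPR}. Their Theorem 1 gives the $\chi^2_r$ limit under $H_0$ when the marks are sampled from a stationary ergodic continuous time process and $H(\x)=\p_\psi h(\x;0)$ has a finite fourth moment. They require $\int sw(s;\alpha)ds<\infty$, together with ergodicity and moment conditions on the intensity which are verified for exponential decay. They also compute the local power. Power law decay, marks indexed by event number and consistency against fixed alternatives are left open. Since then \cite{Clinet2020} has developed likelihood theory for marked Hawkes processes with generalized exponential kernels and Markovian marks, and \cite{Kwan2024} have treated unmarked processes with general kernels. \cite{Bonnet2024} survey the available tests in the exponential case. We know of no later weakening of the conditions for the score test.

We show that what matters is not a moment or an ergodic property, but that no single mark dominates the sample. Theorem \ref{thm:main} gives the $\chi^2_r$ limit whenever the maximal leverage of the marks tends to zero. In particular two moments suffice for stationary ergodic marks, with any of the usual bounded decay functions. Theorem \ref{thm:iff} shows that for i.i.d.\ marks the leverage condition is necessary as well. The condition itself is classical for permutation statistics \citep{Noether1949} and least squares \citep{Huber1973}, and Theorem \ref{thm:iff} is a counterpart of the theorem of \cite{GGM1997} on Student's statistic. Those results do not apply here, because the score is built from dependent residuals and is normalized by a quadratic form in the marks whose coefficients depend on the event times.

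Section \ref{sec:null} describes the null model and Section \ref{sec:score} the statistic. Section \ref{sec:main} states the main results. Section \ref{sec:power} gives the consistency result, and Section \ref{sec:concl} lists what remains open. The longer proofs are in the Appendices.

\section{The Model under the Null Hypothesis}\label{sec:null}

Let $\theta=(\eta,\vartheta,\alpha)$ and $k(s;\theta)=\vartheta w(s;\alpha)$, with $k=0$ for $s\le0$. Under $H_0$ the event times form a Hawkes process $N$, started empty at time $0$, with intensity $\lambda(t;\theta^*)$, where
\[
\lambda(t;\theta)=\eta+\sum_{t_i<t}k(t-t_i;\theta).
\]
It is observed on $[0,T]$ and $N_T=N(0,T]$. Let $\hat\theta_T$ maximize over $\Theta$ the log-likelihood
\[
l_T(\theta)=\int_0^T\ln\lambda(t;\theta)N(dt)-\int_0^T\lambda(t;\theta)dt .
\]

\begin{condition}\label{cond:kernel}\textbf{Conditions on the decay function.}
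\begin{enumerate}[(i)]
\item $\Theta$ is compact and convex, with $\eta\ge\underline\eta>0$ and $\vartheta\ge0$ on $\Theta$. The point $\theta^*$ is interior and $0<\vartheta^*<1$.
\item The map $\theta\mapsto k(s;\theta)$ is $C^2$, and $|\p_\theta^jk(s;\theta)|\le\bar w(s)$ for $j=0,1,2$ and $\theta\in\Theta$, where $\bar w$ is bounded, nonincreasing and integrable.
\item If $k(\cdot;\theta)=k(\cdot;\theta^*)$ a.e.\ then $(\vartheta,\alpha)=(\vartheta^*,\alpha^*)$. The components of $\p_{(\vartheta,\alpha)}k(\cdot;\theta^*)$ are linearly independent in $L^1$.
\end{enumerate}
\end{condition}

Parts (ii) and (iii) hold for exponential decay, and for the power law $(p-1)c^{p-1}(c+s)^{-p}$ with $(c,p)$ in a compact subset of $(0,\infty)\times(1,\infty)$. This includes the range $p\le2$, where the mean is infinite.

The next lemma is of a known type \citep{Ogata1978,ClinetYoshida2017,Kwan2024}. Appendix \ref{app:mle} proves it under our hypotheses.

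\begin{lem}\label{lem:mle}
Under Condition \ref{cond:kernel}, $\hat\theta_T-\theta^*=O_P(T^{-1/2})$.
\end{lem}

We allow two ways of attaching marks to the events under $H_0$.
\begin{description}
\item[(C) Calendar time.] $\x_i=\y(t_i,\varepsilon_i)$, where $\y$ is a jointly measurable random function, the $\varepsilon_i$ are i.i.d., and $\y$, $(\varepsilon_i)$ and $N$ are independent.
\item[(E) Event time.] $(\x_i)_{i\ge1}$ is a random sequence independent of $N$.
\end{description}
Scheme (C) is the setting of \cite{CDPR}, with their pure noise component written explicitly as $\varepsilon_i$. Scheme (E) is the time series model of their Example 3. I.i.d.\ marks belong to both schemes. Neither scheme restricts the law of $\y$ or of $(\x_i)$.

\section{The Score Test}\label{sec:score}

For scalar or vector weights $a=(a_i)$ put $U_a(t;\theta)=\sum_{t_i<t}k(t-t_i;\theta)a_i$ and
\begin{align*}
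S_a(\theta)&=\int_0^T\frac{U_a(t;\theta)}{\lambda(t;\theta)}N(dt)-\int_0^TU_a(t;\theta)dt,\\
\I_a(\theta)&=\int_0^T\Big(\frac{U_a(t;\theta)}{\lambda(t;\theta)}\Big)^{\otimes2}N(dt),
\end{align*}
where $u^{\otimes2}=uu^\top$. Let $Q(a)=S_a(\hat\theta_T)^\top\I_a(\hat\theta_T)^{-1}S_a(\hat\theta_T)$, with $Q(a)=\infty$ if the matrix is singular. Write $H_i=H(\x_i)\in\R^r$ and let $\hat\mu_H$ be a centring vector. The score statistic of \cite{Richards2019} and \cite{CDPR} is
\[
\hat Q_T=Q\big((H_i-\hat\mu_H)_i\big).
\]
It is well defined whether or not the marks have moments.

Three properties will be used. First, $Q(a)$ is unchanged when all the $a_i$ are multiplied by the same invertible matrix. Second, by the Cauchy--Schwarz inequality, $Q(a)\ge Q(u^\top a)$ for every $u\ne0$. Third, constant weights give a multiple of the score for $\vartheta$, so that
\begin{equation}\label{eq:S1}
S_1(\hat\theta_T)=\hat\vartheta_T\,\p_\vartheta l_T(\hat\theta_T)=0\quad\text{when $\hat\theta_T$ is interior.}
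\end{equation}

\section{Asymptotic Distribution of the Score Statistic}\label{sec:main}

Let $\bar H_n$ be the mean of $H_1,\dots,H_n$ and $V_n=\sum_{i\le n}(H_i-\bar H_n)^{\otimes2}$. With $z_i=(1,H_i^\top)^\top$ and $\Gamma_n=\sum_{i\le n}z_i^{\otimes2}$, the leverages are
\[
h_{i,n}=z_i^\top\Gamma_n^{-1}z_i=\frac1n+(H_i-\bar H_n)^\top V_n^{-1}(H_i-\bar H_n),\qquad h_n=\max_{i\le n}h_{i,n}.
\]
They sum to $r+1$. We set $h_n=1$ if $\Gamma_n$ is singular. An omitted index on $\bar H$ or $V$ stands for $N_T$.

\begin{condition}\label{cond:lev}\textbf{Conditions on the marks.}
One of the following holds.
\begin{enumerate}[(i)]
\item The marks follow scheme (C), and $h_{N_T}\to^P0$ as $T\to\infty$.
\item The marks follow scheme (E), $h_n\to^P0$ as $n\to\infty$, and, for every $K$, $\sum_{n-K\sqrt n<i\le n}h_{i,n}\to^P0$.
\end{enumerate}
\end{condition}

\begin{thm}\label{thm:main}
Assume Conditions \ref{cond:kernel} and \ref{cond:lev}. Let $\hat\mu_H=\bar H$ or, more generally, suppose that
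\begin{equation}\label{eq:centre}
N_T(\hat\mu_H-\bar H)^\top V^{-1}(\hat\mu_H-\bar H)\to^P0 .
\end{equation}
Then, under $H_0$, $\hat Q_T\to^d\chi^2_r$ as $T\to\infty$.
\end{thm}

Appendix \ref{app:main} contains the proof.

\begin{cor}\label{cor:stat}
Assume Condition \ref{cond:kernel}. Let $(\y(t,\cdot))_t$ in scheme (C), or $(\x_i)_i$ in scheme (E), be stationary and ergodic. Suppose that $H(\x)$ has a finite nonsingular covariance matrix and that $\hat\mu_H\to^P\E H(\x)$. Then $\hat Q_T\to^d\chi^2_r$ under $H_0$.
\end{cor}

\begin{proof}
In scheme (E), $\Gamma_n/n$ converges a.s.\ to a positive definite matrix. Hence $\max_{i\le n}|z_i|^2$ and $\sum_{n-K\sqrt n<i\le n}|z_i|^2$ are $o(n)$ a.s.

In scheme (C) we use two facts from Appendix \ref{app:mle}: $\E N(dt)=m(t)dt$ with $m(t)\uparrow\bar\lambda$, and the variance bound following \eqref{eq:cluster}. For bounded $F$, the conditional variance of $\sum_{i\le N_T}F(\x_i)$ given $\y$ is $O(T)$. The ergodic theorem, applied to the conditional mean, then gives $T^{-1}\sum_{i\le N_T}F(\x_i)\to\bar\lambda\E F(\x)$ in $L^1$. This extends to integrable $F$ because $m\le\bar\lambda$. So $\Gamma_{N_T}/T$ has a positive definite limit. Also $\Pp(\max_{i\le N_T}|z_i|^2>\delta T)\le\bar\lambda T\,\Pp(|z|^2>\delta T)\to0$ for every $\delta>0$.

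In both schemes Condition \ref{cond:lev} and \eqref{eq:centre} follow.
\end{proof}

For exponential decay, Corollary \ref{cor:stat} is Theorem 1 of \cite{CDPR} with two moments in place of four. The following marks are outside the reach of any stationary theory.

\begin{example}
In scheme (E), let $H_i$ be a nondegenerate random walk with finite variance, such as a price, or a nonconstant polynomial in $i$. Then $h_n=O_P(1/n)$ and Condition \ref{cond:lev} holds.
\end{example}

\begin{example}
In scheme (C), let $H_i\in\{0,1\}$. Then $h_{N_T}$ is the reciprocal of the size of the smaller group. It is enough that both group sizes tend to infinity in probability, however slowly and with whatever dependence.
\end{example}

For i.i.d.\ marks the condition cannot be weakened at all.

\begin{thm}\label{thm:iff}
Assume Condition \ref{cond:kernel} and $H_0$. Let the marks be i.i.d., with $H(\x)$ not concentrated on an affine hyperplane, and let $\hat\mu_H=\bar H$. Then the following are equivalent.
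\begin{enumerate}[(a)]
\item $\hat Q_T\to^d\chi_r^2$ as $T\to\infty$.
\item $h_n\to^P0$ as $n\to\infty$.
\end{enumerate}
When $r=1$ they are also equivalent to:
\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item $u\mapsto\E[H(\x)^2\one_{\{|H(\x)|\le u\}}]$ is slowly varying at infinity, that is, $H(\x)$ is in the domain of attraction of the normal law.
\end{enumerate}
\end{thm}

See Appendix \ref{app:iff} for the proof.

\begin{remark}
The chi-squared limit therefore holds for Pareto marks of index $2$, which have infinite variance, and fails for every smaller index. In particular no moment of order below two can be substituted in Corollary \ref{cor:stat}. For $r>1$, the relation between small leverages and operator normed domains of attraction is studied by \cite{Maller1993}.
\end{remark}

\section{Power against Fixed Alternatives}\label{sec:power}

\cite{CDPR} point out that consistency is difficult because the misspecified likelihood may have several stationary points. With exponential decay this can be avoided, since the limiting score has the same sign at every value of $\theta$.

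\begin{thm}\label{thm:power}
Let the data have intensity $\eta^*+\vartheta^*\sum_{t_i<t}w^*(t-t_i)g(\x_i)$, where $\eta^*>0$, $0<\vartheta^*<1$ and $w^*$ is any density on $(0,\infty)$. Let the marks be i.i.d., each independent of the past, with $\E g(\x)=1$, $\E g(\x)^2<\infty$ and $\E|H(\x)|^2<\infty$. Suppose that $g(\x)$ is not a.s.\ constant and that $g=\Psi(u^\top H)\ge0$ for some $u\in\R^r$ and some nondecreasing $\Psi$.

Compute $\hat Q_T$ with $w(s;\alpha)=\alpha e^{-\alpha s}$, with $\hat\mu_H=\bar H$, and with any $\hat\theta_T$ taking values in a compact set $\Theta\subset(0,\infty)^3$. Then $\hat Q_T\to^P\infty$.
\end{thm}

Subject to these moment conditions, the theorem covers every $\psi\ne0$ for the boosts $h=1+\psi^\top H$ and $h=\exp(\psi^\top H)$, and hence for power boosts. It is proved in Appendix \ref{app:power}.

\section{Conclusions and Future Extensions}\label{sec:concl}

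The chi-squared calibration of the score test rests on the maximal leverage of the marks, a quantity that can be computed from the data before any model is fitted. Three questions remain open. Necessity is proved only for i.i.d.\ marks. The last requirement in Condition \ref{cond:lev}(ii) is used only to control the randomness of $N_T$, and we do not know whether it can be dropped. Finally, the proof of Theorem \ref{thm:power} relies on the exponential form of the fitted kernel and on independent marks.

\appendix

\section{Proof of Lemma \ref{lem:mle}}\label{app:mle}

We first fix notation and tools for all the Appendices. The letters $C$ and $c$ denote positive constants which may change from line to line. An omitted parameter is $\theta^*$. Put $\Wb(s)=\int_s^\infty\bar w$, and note that $s\bar w(s)\to0$. A point process is identified with its set of points.

We use the cluster representation of \cite{HawkesOakes}. Immigrants arrive on $\R$ at rate $\eta^*$, and each point $s$ has a Poisson process of children with intensity $k(\cdot-s)$. The clusters $\chi$ form a Poisson process, whose intensity measure we call $\mu$. Their union $N^\infty$ is stationary and ergodic, being a factor of an independently marked Poisson process. Its rate is $\bar\lambda=\eta^*/(1-\vartheta^*)$.

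The process $N$ is the union of the clusters whose immigrant is in $(0,\infty)$, and $D=N^\infty\setminus N$ is independent of $N$. We have $\E N(dt)=m(t)dt$, where $\eta^*\le m(t)\uparrow\bar\lambda$ for $t>0$. The childless immigrants form a Poisson process $\Pi$ of rate $\rho=\eta^*e^{-\vartheta^*}$, independent of the other clusters. When dealing with $N$ we restrict $\Pi$ and $\mu$ to immigrants in $(0,\infty)$.

The cluster size $|\chi|$ has all moments, so for $b\ge0$ and $q\ge0$,
\begin{equation}\label{eq:cluster}
\int|\chi|^q\sum_{s\in\chi}b(s)\,\mu(d\chi)\le C_q\int b(s)ds .
\end{equation}
Hence $\var\sum_ib(t_i)\le C\int b^2$ for real $b$, and likewise when i.i.d.\ variables are attached to the points. Also $N^\infty(0,1]$ has all moments, and so does the stationary process $\Lambda(t)=1+\sum_{s\in N^\infty,s<t}\bar w(t-s)$.

Conditioning on the absence of points in an interval $I$ only removes clusters. Therefore, for $N^\infty$ and equally for $N$,
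\begin{equation}\label{eq:void}
\Pp(N^\infty(I)=0)\ge e^{-\bar\lambda|I|},\qquad \E[N^\infty(ds)\mid N^\infty(I)=0]\le\bar\lambda\,ds .
\end{equation}

We use the Mecke formula and the Poincar\'e inequality \citep[Chapters 4 and 18]{LastPenrose}. For $F\ge0$ and square integrable $G$ they read
\[
\E\sum_{s\in\Pi}F(s,N)=\rho\int\E F(s,N\cup\{s\})ds,\qquad \var\,G\le\int\E(\nabla_\chi G)^2\mu(d\chi),
\]
where $\nabla_\chi G$ is the change in $G$ when the cluster $\chi$ is added. Both remain valid with i.i.d.\ variables attached to the points.

\begin{proof}[Proof of Lemma \ref{lem:mle}]
Let $\lambda^\infty$ and $l_T^\infty$ be computed from $N^\infty$, and let $\Delta(t)=\sum_{s\in D,s<t}\bar w(t-s)$. Then $\Delta\le\Lambda$ and $\E\Delta(t)\to0$. The process $\Delta$ dominates both $|\p^j_\theta(\lambda^\infty-\lambda)|$, $j\le2$, and the stochastic intensity of $D$ on $(0,\infty)$. Hence, by H\"older's inequality,
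\[
\E\sup_\theta|\p_\theta^j(l_T-l_T^\infty)|\le C\int_0^T\E[\Lambda(t)^3\Delta(t)]dt=o(T),\qquad j\le2 .
\]
By the ergodic theorem for $C(\Theta)$-valued variables, $T^{-1}(l_T(\theta)-l_T(\theta^*))$ and $-T^{-1}\p^2_\theta l_T(\theta)$ converge in probability, uniformly on $\Theta$, to continuous limits $Y(\theta)$ and $J(\theta)$. Writing $\lambda_\theta=\lambda^\infty(0;\theta)$,
\[
Y(\theta)=\E\Big[\lambda_{\theta^*}\ln\frac{\lambda_\theta}{\lambda_{\theta^*}}-\lambda_\theta+\lambda_{\theta^*}\Big],\qquad J(\theta^*)=\E\frac{(\p_\theta\lambda_{\theta^*})^{\otimes2}}{\lambda_{\theta^*}} .
\]
Suppose that $c_0+\sum_{s\in N^\infty,s<0}f(-s)=0$ a.s., with $|f|\le C\bar w$. By the Mecke formula the identity survives the addition of a point at almost any $s<0$. So $f=0$ a.e.\ and $c_0=0$. Condition \ref{cond:kernel}(iii) now gives $Y(\theta)<0$ for $\theta\ne\theta^*$, and shows that $J(\theta^*)$ is positive definite. Thus $\hat\theta_T$ is consistent. Since $\p_\theta l_T(\theta^*)$ is a martingale with variance $O(T)$, a Taylor expansion of the likelihood equation gives the rate.
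\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

We first study the process as seen from its events. We then prove the theorem for suitably normalized weights, and finally reduce the general case to these.

Let $\xi_i=N-t_i$. Let $\Pp^0$ be the Palm law of $N^\infty$, which is ergodic for the shift to the next point \citep[Chapter 1]{BB}. Consider configurations $\omega\ni0$ with $\sum_{s\in\omega,s<0}\bar w(-s)<\infty$, and write $s_l$ for the $l$th positive point of $\omega$. Let $\C$ be the class of bounded measurable $f$ for which there are $L$ and $C$ such that
\[
|f(\omega)-f(\omega')|\le C\sum_{s\in\omega\triangle\omega',\,s<0}\bar w(-s)\quad\text{whenever $\omega$ and $\omega'$ agree on $[-L,L]$.}
\]
Put $f^0=\E^0f$ and $\tilde f=f-f^0$.

For $t\in N$ we have $|f(N-t)-f(N^\infty-t)|\le C(D[t-L,t+L]+\Delta(t))$. Since $D$ is independent of $N$, there is a bounded function $e(t)\to0$ such that, for $b$ supported in $(0,\infty)$,
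\begin{equation}\label{eq:compare}
\E\Big|\sum_{t\in N}b(t)f(N-t)-\sum_{t\in N^\infty}b(t)f(N^\infty-t)\Big|\le\int|b(t)|e(t)dt .
\end{equation}

The first lemma is needed for scheme (E). The passage from (ii) to (iii) is the argument of \cite{BlumHanson}.

\begin{lem}\label{lem:mix}
Let $f\in\C$. Then:
\begin{enumerate}[(i)]
\item $\E f(\xi_j)\to f^0$ as $j\to\infty$;
\item $\sup_{i\ge M,\,j\ge i+M}|\E\tilde f(\xi_i)\tilde f(\xi_j)|\to0$ as $M\to\infty$;
\item $\sum_ib_i\tilde f(\xi_i)\to0$ in $L^2$ for deterministic arrays with $\sum_i|b_i|\le C$ and $\sup_i|b_i|\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
The idea is to shift the event index by inserting childless immigrants. Take either $(\tau,G)=(0,1)$ or $(\tau,G)=(t_i+L,\tilde f(\xi_i))$. Then $\tau$ is a stopping time for the filtration $\sigma(N\setminus\Pi,\Pi\cap(0,t])$, and $G$ depends only on $N\cap(0,\tau]$. Relative to $\tau$, the restriction of $\Pi$ to $(\tau,\tau+\ell]$ is a Poisson process independent of the rest of the configuration.

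Add $l$ independent uniform points to this interval. The law changes in total variation by at most $l$ times the largest Poisson$(\rho\ell)$ probability, hence by at most $l/\sqrt{\rho\ell}$. If $t_j>\tau+\ell+R$ with $R>L$, then $t_j$ becomes point number $j+l$, and the value of $f$ at this point changes by at most $Cl\bar w(R)$. Averaging over $l=1,\dots,J$ gives
\begin{equation}\label{eq:shift}
\Big|\E G\tilde f(\xi_j)-\E G\frac1J\sum_{l=1}^J\tilde f(\xi_{j+l})\Big|\le C\Big\{\frac J{\sqrt\ell}+J\bar w(R)+\Pp(t_j\le\tau+\ell+R)\Big\}.
\end{equation}

(i) Take $\tau=0$, $\ell=R=j/(4\bar\lambda)$ and $J=\lceil\epsilon\sqrt j\rceil$. The right side of \eqref{eq:shift} is at most $C\epsilon+o(1)$. So it suffices to prove that $J^{-1}\sum_{l\le J}f(\xi_{j+l})\to^Pf^0$, and we may assume $f\ge0$.

Define $u_j$ by $\E N(0,u_j]=j$. Since $m\ge\eta^*$ and $\var N(0,t]\le Ct$, both $t_j$ and $t_{j+J}$ equal $u_j+O_P(\sqrt j)$. By \eqref{eq:compare}, stationarity and the ergodic theorem,
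\[
j^{-1/2}\sum_{u_j-K\sqrt j<t_i\le u_j+v\sqrt j}f(\xi_i)\to^P\bar\lambda f^0(v+K),\qquad |v|\le K .
\]
The convergence is uniform in $v$ by monotonicity. Hence $\sum_{l\le J}f(\xi_{j+l})=\bar\lambda f^0(t_{j+J}-t_j)+o_P(\sqrt j)$. The case $f=1$ reads $J=\bar\lambda(t_{j+J}-t_j)+o_P(\sqrt j)$, and (i) follows.

(ii) Take $\tau=t_i+L$ and fix $J$, $\ell$ and $R$. By (i), the variables $N(t_i,t_i+L+\ell+R]$, $i\ge1$, are tight. So the probability in \eqref{eq:shift} tends to zero as $M\to\infty$, uniformly in $i$ and $j\ge i+M$.

Put $A_J(\omega)=|J^{-1}\sum_{l\le J}\tilde f(\omega-s_l)|$. For every $L'$, the functions $A_J\one_{\{s_J\le L'\}}$ and $\one_{\{s_J>L'\}}$ belong to $\C$. Hence (i) gives $\E A_J(\xi_j)\to\E^0A_J$. The upper limit in (ii) is therefore at most $C\{\E^0A_J+J/\sqrt\ell+J\bar w(R)\}$. Let $\ell,R\to\infty$, and then let $J\to\infty$ using the ergodicity of $\Pp^0$.

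(iii) Expand the square. The terms with $\min(i,j)<M$ or $|i-j|<M$ contribute at most $CM\sup_i|b_i|$, and (ii) controls the others.
\end{proof}

Fix integers $m_T<n_T\le CT$ with $\Pp(m_T<N_T\le n_T)\to1$. A \emph{design} is a specification of $\R^r$-valued weights, depending on $T$, of one of two types.
\begin{description}
\item[(C)] $a_i=a(t_i,\varepsilon_i)$, where the function $a$ is deterministic and vanishes for $t>T$. Moreover $\int\E|a(t,\varepsilon)|^2dt\le C$ and $\E\sum_ia_i=0$.
\item[(E)] The $a_i$ are deterministic and vanish for $i>n_T$. Moreover $\sum_i|a_i|^2\le C$, $\sum_ia_i=0$ and $\sum_{i>m_T}|a_i|^2\to0$.
\end{description}
In both types we also require that $\delta_T=\sup|a|\to0$ and that $\E\sum_ia_i^{\otimes2}\ge C^{-1}I_r$.

Since $N(T-L,T]$ is tight, every design satisfies, for each $L$,
\begin{equation}\label{eq:design}
\begin{gathered}
\E\sum_i|a_i|^2\le C,\qquad \sum_ia_i=O_P(1),\\
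\sum_{t_i>T-L}|a_i|^2\to^P0,\qquad \sum_{t_i>T-L}|a_i|=o_P(\sqrt T).
\end{gathered}
\end{equation}

In Lemmas \ref{lem:lln}--\ref{lem:plug} the weights are scalar, being the projection of a design on a fixed unit vector. We write $U=U_a$, and $U_L$ for the same sum with $k$ replaced by $k_L=k\one_{(0,L]}$. Because $\sum_ik(t-t_i)\le\lambda(t)$, we have $|U|/\lambda\le\delta_T$. The Cauchy--Schwarz inequality also gives, for any $0\le\kappa\le k$,
\begin{equation}\label{eq:CS}
\frac1{\lambda(t)}\Big(\sum_i\kappa(t-t_i)a_i\Big)^2\le\sum_i\kappa(t-t_i)a_i^2 .
\end{equation}
These two pathwise bounds take the place of moment assumptions. In particular
\begin{equation}\label{eq:B}
B:=\int_0^\infty\frac{U^2}\lambda dt\le\sum_ia_i^2,\qquad\int_0^\infty\frac{(U-U_L)^2}\lambda dt\le\Wb(L)\sum_ia_i^2 .
\end{equation}

\begin{lem}\label{lem:lln}
For $f\in\C$, $\sum_ia_if(\xi_i)=o_P(\sqrt T)$.
\end{lem}

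\begin{proof}
By \eqref{eq:design} it is enough to treat $X=\sum_ia_i\tilde f(\xi_i)$. In type (E), apply Lemma \ref{lem:mix}(iii) with $b_i=a_i/\sqrt T$.

In type (C), apply \eqref{eq:compare} to $\tilde f$ and $b(t)=\E a(t,\varepsilon)$. The sum over $N^\infty$ has mean zero by the definition of $\Pp^0$, so $|\E X|\le C(\int_0^Te^2)^{1/2}=o(\sqrt T)$. Next,
\[
|\nabla_\chi X|\le C\delta_T\sum_{s\in\chi,\,s\le T+L}Z(s),\qquad Z(s)=1+N[s-L,s+L]+\sum_{t_i>s}\bar w(t_i-s),
\]
and $\sup_s\E Z(s)^2<\infty$. The Poincar\'e inequality and \eqref{eq:cluster} give $\var X\le C\delta_T^2(T+L)$.
\end{proof}

\begin{lem}\label{lem:bracket}
$\int_0^TU^2\lambda^{-1}dt-\E B\to^P0$.
\end{lem}

\begin{proof}
By \eqref{eq:CS}, $\int_T^\infty U^2/\lambda\le\Wb(L)\sum_ia_i^2+\sum_{t_i>T-L}a_i^2$ for every $L$. This integral is therefore $o_P(1)$, and it remains to show that $\E|B-\E B|\to0$.

\emph{Type (C).} Adding a cluster $\chi$ adds $\lambda_\chi(t)=\sum_{s\in\chi}k(t-s)$ to $\lambda$ and $U_\chi(t)=\sum_{s\in\chi}k(t-s)a_s$ to $U$, where $a_s$ is the weight of the point $s$. Put $q=U/\lambda$. The function $(U,\lambda)\mapsto U^2/\lambda$ is convex and subadditive. Its increment therefore lies between $2qU_\chi-q^2\lambda_\chi$ and $U_\chi^2/\lambda_\chi$, and has modulus at most $U_\chi^2/\lambda_\chi+2q^2\lambda_\chi$. Thus
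\[
|\nabla_\chi B|\le\sum_{s\in\chi}\Big\{a_s^2+2\int k(t-s)q(t)^2dt\Big\}\le3\delta_T^2|\chi| .
\]
Bound $(\nabla_\chi B)^2$ by the product of the last two expressions. The Poincar\'e inequality and \eqref{eq:cluster} give
\[
\var B\le C\delta_T^2\Big\{\int\E a(s,\varepsilon)^2ds+\E\int q^2dt\Big\}\le C\delta_T^2,
\]
because $\int q^2dt\le B/\eta^*$.

\emph{Type (E).} Let $B_L=\int_0^\infty U_L^2/\lambda$. By \eqref{eq:B}, $|B-B_L|\le C\Wb(L)^{1/2}$. We have
\[
B_L=\sum_{i,j}a_ia_jK_{ij},\qquad K_{ij}=\int\frac{k_L(t-t_i)k_L(t-t_j)}{\lambda(t)}dt .
\]
Here $K_{ij}\ge0$, $\sum_jK_{ij}\le1$, and $K_{ij}=0$ when $|t_i-t_j|>L$. So the terms with $|i-j|>M$ total at most $\sum_ia_i^2\one_{\{N[t_i-L,t_i+L]>M\}}$ in modulus. By Lemma \ref{lem:mix}(i), the mean of this sum is asymptotically at most $C\Pp^0(\#(\omega\cap[-L,L])>M)$.

For fixed $l\ge0$, $K_{i,i+l}$ is a function of $\xi_i$ which belongs to $\C$, since $\lambda\ge\eta^*$ and $\bar w$ is nonincreasing. Lemma \ref{lem:mix}(iii) with $b_i=a_ia_{i+l}$ shows that the terms with $|i-j|\le M$ differ from a deterministic number by $o(1)$ in $L^1$. Let $M\to\infty$ and then $L\to\infty$.
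\end{proof}

\begin{lem}\label{lem:lower}
$\E B\ge c\,\E\sum_ia_i^2-C\delta_T^2$, where $c$ and $C$ depend only on $\eta^*$ and $k$.
\end{lem}

\begin{proof}
Choose $L$ with $\int_0^Lk>0$. Let $E_{s,t}$ be the event that $N$ has no point in $(s,t)$. Let $a_s$ be the weight that a new point at $s$ would receive, namely $a(s,\varepsilon)$ in type (C) and $a_{N_s+1}$ in type (E). On $E_{s,t}$, adding this point adds $a_sk(t-s)$ to $U(t)$ and $k(t-s)$ to $\lambda(t)$.

For each $t$, at most one $s\in\Pi$ with $s<t$ satisfies $E_{s,t}$. So the Mecke formula gives
\[
\E B\ge\rho\,\E\iint_{0<s<t<s+L}\frac{(U(t)+a_sk(t-s))^2}{\lambda(t)+k(t-s)}\one_{E_{s,t}}\,ds\,dt .
\]
The same expression with the fraction replaced by $U(t)^2/\lambda(t)$ is at most $\rho L\,\E B$. Adding the two bounds and using $(x+y)^2+x^2\ge y^2/2$, we obtain
\[
(1+\rho L)\E B\ge\frac\rho2\,\E\int_0^\infty a_s^2\int_0^L\frac{k(v)^2}{\lambda(s+v)+k(v)}\one_{E_{s,s+v}}\,dv\,ds .
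\]

In type (C), \eqref{eq:void} and Jensen's inequality show that the inner integral has mean at least $e^{-\bar\lambda L}\int_0^Lk^2/(\bar\lambda+k)>0$. It is independent of $a_s$, and $\E\sum_ia_i^2\le\bar\lambda\int\E a_s^2ds$.

In type (E), the right side is at least $\frac\rho2\sum_{i\ge1}a_{i+1}^2\E f(\xi_i)$, where
\[
f(\omega)=\one_{\{s_1>L+1\}}\int_0^1\int_0^L\frac{k(v)^2}{\lambda_\omega(s+v)+k(v)}\,dv\,ds
\]
and $\lambda_\omega$ is the intensity computed from $\omega$. This $f$ belongs to $\C$. By the Mecke formula and \eqref{eq:void}, $\Pp^0(s_1>L+1)>0$, so $f^0>0$. Lemma \ref{lem:mix}(i) gives $\E f(\xi_i)\ge f^0/2$ for all but finitely many $i$.
\end{proof}

\begin{lem}\label{lem:plug}
$S_a(\hat\theta_T)-S_a(\theta^*)\to^P0$ and $\I_a(\hat\theta_T)-\I_a(\theta^*)\to^P0$.
\end{lem}

\begin{proof}
Write $T^{\beta+}$ for a variable which is $O_P(T^{\beta+\epsilon})$ for every $\epsilon>0$. Since $N^\infty(0,1]$ has all moments, $M_T=1+\max_{0\le j\le T}N(j,j+1]=T^{0+}$.

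Let $\bar U(t)=\sum_{t_i<t}\bar w(t-t_i)|a_i|$. For $t\le T$, $\theta\in\Theta$ and $j\le2$,
\[
|\p_\theta^jU|\le\bar U,\qquad|\p_\theta^j(U/\lambda)|\le CM_T^j\bar U,\qquad\bar U^2\le CM_T\sum_{t_i<t}\bar w(t-t_i)a_i^2 .
\]
It follows that $\int_0^T\bar U^2(dt+dN)=T^{0+}$, and hence that $\int_0^T\bar U(dt+dN)=T^{1/2+}$. Therefore $\sup_\theta|\p_\theta\I_a|=T^{0+}$ and $\sup_\theta|\p^2_\theta S_a|=T^{1/2+}$.

By Lemma \ref{lem:mle} and Taylor's formula, it remains to prove that $\p_\theta S_a(\theta^*)=o_P(\sqrt T)$. With $\zeta=\p_\theta\lambda/\lambda$,
\[
\p_\theta S_a(\theta^*)=\int_0^T\p_\theta(U/\lambda)(dN-\lambda dt)-\int_0^TU\zeta\,dt .
\]
The first term is a martingale with bracket $T^{0+}$, so it is $T^{0+}$ by Lenglart's inequality.

For the second term, fix a coordinate of $\zeta$ and let $\zeta_L=(-L)\vee\zeta\wedge L$. The mean of $\lambda(\zeta^2+|\zeta|^3)$ is bounded in $t$. By \eqref{eq:CS}, \eqref{eq:B} and the Cauchy--Schwarz inequality,
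\[
\E\int_0^T|U\zeta-U_L\zeta_L|dt\le C\sqrt T\,\{\Wb(L)^{1/2}+L^{-1/2}\}.
\]
Moreover, $\int_0^Lk(v)\zeta_L(t_i+v)dv=f(\xi_i)$ for some $f\in\C$, and
\[
\Big|\int_0^TU_L\zeta_Ldt-\sum_ia_if(\xi_i)\Big|\le L\sum_{t_i>T-L}|a_i| .
\]
So $\int_0^TU_L\zeta_Ldt=o_P(\sqrt T)$ by Lemma \ref{lem:lln} and \eqref{eq:design}. Let $L\to\infty$.
\end{proof}

\begin{lem}\label{lem:design}
For every design, $Q(a)\to^d\chi_r^2$, and both $\I_a(\hat\theta_T)$ and its inverse are $O_P(1)$.
\end{lem}

\begin{proof}
Let $\Sigma_T=\E\int_0^\infty U_a^{\otimes2}\lambda^{-1}dt$. By \eqref{eq:B} and Lemma \ref{lem:lower}, its eigenvalues eventually lie in a compact subset of $(0,\infty)$. We may therefore pass to subsequences along which $\Sigma_T\to\Sigma>0$.

Now $S_a(\theta^*)=\int_0^T(U_a/\lambda)(dN-\lambda dt)$ is the terminal value of a martingale whose jumps are bounded by $\delta_T\to0$. Its predictable bracket tends to $\Sigma$, by Lemma \ref{lem:bracket} and polarization. The martingale central limit theorem \citep[Section VIII.3]{JS} gives $S_a(\theta^*)\to^d\mathcal N(0,\Sigma)$. The difference between $\I_a(\theta^*)$ and the bracket is a martingale with variance $O(\delta_T^2)$, so $\I_a(\theta^*)\to^P\Sigma$. Lemma \ref{lem:plug} and polarization finish the proof.
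\end{proof}

Lemma \ref{lem:design} holds along every sequence of designs, hence uniformly over designs which share the same constants and rates. By conditioning, it therefore applies to a \emph{random design}. By this we mean one that is independent of $N$ (and of $(\varepsilon_i)$ in type (C)), for which the constants are $O_P(1)$ and the limits hold in probability.

\begin{lem}\label{lem:reduce}
Under Condition \ref{cond:lev} there are a random design $a$, a matrix $A$ and a vector $b$ such that, with probability tending to one, $A$ is invertible and $a_i=A(H_i-b)$ for all $i\le N_T$.
\end{lem}

\begin{proof}
\emph{Scheme (E).} Let $m_T$ and $n_T$ be the integer parts of $\E N_T\mp K_T\sqrt T$. By a diagonal argument we can let $K_T\to\infty$ so slowly that $n_T\le CT$ and $\sum_{m_T<i\le n_T}h_{i,n_T}\to^P0$. Take $a_i=V_{n_T}^{-1/2}(H_i-\bar H_{n_T})$ for $i\le n_T$. Then $\sum_ia_i=0$, $\sum_ia_i^{\otimes2}=I_r$ and $|a_i|^2\le h_{i,n_T}$.

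\emph{Scheme (C).} We normalize by a second sample. Let $(N',\varepsilon')$ be an independent copy of $(N,\varepsilon)$, used with the same $\y$. Denote its statistics on $[0,T]$ by $\bar H'$, $V'$ and $\Gamma'$. We work on the event that $\Gamma'$ is invertible, whose probability tends to one. Put
\[
A=V'^{-1/2},\qquad a^\circ(t,e)=A\{H(\y(t,e))-\bar H'\},
\]
and let $\nu$ be the product of Lebesgue measure on $[0,T]$ and the law of $\varepsilon$.

If a point $(t,e)$ with vector $z$ is added to the second sample, its leverage there is $\gamma=v/(1+v)$, where $v=z^\top\Gamma'^{-1}z\ge|a^\circ(t,e)|^2$. The leverages of a sample sum to $r+1$, so at most $(r+1)/\delta$ of them exceed $\delta$. The Mecke formula for the childless immigrants of $N'$ gives
\[
\rho\,\E\int\gamma\,d\nu\le r+1,\qquad\rho\,\E\,\nu(\gamma>\delta)\le\frac{r+1}\delta\,\Pp(h_{N_T}>\delta)\to0 .
\]
Hence $\int(1\wedge|a^\circ|^2)d\nu=O_P(1)$, and $\nu(|a^\circ|>\delta'_T)\to^P0$ for some deterministic $\delta_T'\to0$.

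For $t\le T$ let $a=a^\circ\one_{\{|a^\circ|\le\delta'_T\}}-\bar a$, where the constant $\bar a$ is chosen so that $\sum_ia_i$ has mean zero given $(\y,N',\varepsilon')$. Since $\eta^*\le m\le\bar\lambda$, we have $\sup|a|\le2\delta_T'$ and $\int|a|^2d\nu=O_P(1)$. Also, with probability tending to one, no point of $(N,\varepsilon)$ is truncated. In that case $a_i=A(H_i-b)$ with $b=\bar H'+A^{-1}\bar a$, and
\begin{equation}\label{eq:AVA}
AVA^\top\le\sum_{i\le N_T}a_i^{\otimes2}=O_P(1).
\end{equation}

It remains to check the lower bound in the definition of a design. By \eqref{eq:AVA}, $\tr(V'^{-1}V)=O_P(1)$. The two samples are exchangeable, so $\tr\{(AVA^\top)^{-1}\}=\tr(V^{-1}V')=O_P(1)$ as well. The smallest eigenvalue of $\sum_ia_i^{\otimes2}$ is thus bounded away from zero in probability. The same is true of the conditional mean of this matrix given $(\y,N',\varepsilon')$, by Markov's inequality applied along the eigenvector of its smallest eigenvalue.
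\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $a$, $A$ and $b$ from Lemma \ref{lem:reduce}, and note that \eqref{eq:AVA} holds in both schemes. With probability tending to one, $\hat Q_T=Q(a-d)$, where
\[
d=A(\hat\mu_H-b)=\frac1{N_T}\sum_{i\le N_T}a_i+A(\hat\mu_H-\bar H).
\]
By \eqref{eq:design}, \eqref{eq:AVA} and \eqref{eq:centre}, $d=o_P(T^{-1/2})$. By \eqref{eq:S1}, $S_{a-d}(\hat\theta_T)=S_a(\hat\theta_T)$ with probability tending to one. Finally $|U_d/\lambda|\le|d|$, so $\tr\,\I_d(\hat\theta_T)\le N_T|d|^2\to^P0$. By the Cauchy--Schwarz inequality, $\I_{a-d}(\hat\theta_T)-\I_a(\hat\theta_T)\to^P0$. The result now follows from Lemma \ref{lem:design}.
\end{proof}

\section{Proof of Theorem \ref{thm:iff}}\label{app:iff}

If (b) holds then $h_{N_T}\to^P0$, since $N_T$ is independent of the marks. Theorem \ref{thm:main} with $\y(t,e)=e$ gives (a).

Suppose now that (b) fails. We show that $\hat Q_T$ is large too often. The event responsible is that one mark dominates the sample and is followed by a long quiet period.

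\textbf{Step 1: a dominant mark.} The matrix $\Gamma_n$ is a.s.\ eventually invertible. So there is $\delta>0$ such that $E_n=\{\Gamma_n\text{ invertible},\ h_n>\delta\}$ has probability at least $\delta$ along an infinite sequence of $n$. We restrict $n$ to this sequence.

On $E_n$ let $J$ be an index of maximal leverage, with ties broken at random, and put $v_j=z_J^\top\Gamma_n^{-1}z_j/h_n$. Then $v_j$ is an affine function of $H_j$, and
\[
v_J=1,\qquad\sum_{j\le n}v_j^2=1/h_n\le1/\delta .
\]
Condition on $N^\infty$, on the unordered sample of the first $n$ marks and on the value of $z_J$. Then $J$ is uniform on $\{1,\dots,n\}$ and, given $J$, the other marks are in uniformly random order.

Fix a large $\tau$, and put $\epsilon=\tau^{-2}$, $T=\epsilon n/\bar\lambda$ and $\nu=N_T$. The constants below may depend on $\delta$ but not on $\tau$ or $n$.

\textbf{Step 2: quiet periods.} For $i,j\le\nu$ define
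\[
p_{ij}=\frac{k(t_j-t_i;\hat\theta_T)}{\lambda(t_j;\hat\theta_T)},\qquad R_i=\sum_{j\le\nu}p_{ij}-\int_0^{T-t_i}k(s;\hat\theta_T)ds .
\]
Then $\sum_ip_{ij}\le1$, $S_a(\hat\theta_T)=\sum_ia_iR_i$ and $\I_a(\hat\theta_T)=\sum_j(\sum_ip_{ij}a_i)^2$.

Let $Z_i=\sum_{s\in N^\infty,s>t_i}\bar w(s-t_i)$, so that $|R_i|\le C(1+Z_i)$. The corresponding functional has a finite second moment under $\Pp^0$. Call $i$ \emph{quiet} if
\[
t_i\in\Pi\cap(0,T-\tau],\qquad N^\infty(t_i,t_i+\tau]=0,\qquad Z_i\le2\bar\lambda\Wb(\tau).
\]
By the Mecke formula, \eqref{eq:void} and Markov's inequality, points of $\Pi$ with the last two properties occur at rate at least $\rho e^{-\bar\lambda\tau}/2$.

By the ergodic theorem, Lemma \ref{lem:mle} and \eqref{eq:S1}, the following hold with probability tending to one as $n\to\infty$:
\[
\epsilon n/2\le\nu\le2\epsilon n,\qquad\hat\vartheta_T\ge3\vartheta^*/4,\qquad\sum_iR_i=0,\qquad\sum_iR_i^2\le C\nu,
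\]
and at least $c\epsilon ne^{-\bar\lambda\tau}$ indices are quiet. We work on this event, which depends only on $N^\infty$. If $\tau$ is large enough, every quiet $i$ satisfies
\begin{equation}\label{eq:quiet}
-C\le R_i\le-\vartheta^*/2,\qquad\sum_jp_{ij}^2\le C\bar w(\tau)\Wb(\tau).
\end{equation}

\textbf{Step 3: the other marks.} Condition further on $J=i$, with $i$ quiet. Let $a_j=v_j-\bar v$, where $\bar v$ is the mean of $v_1,\dots,v_\nu$. Then $a_j=u^\top(H_j-\bar H)$ for some $u$, so $\hat Q_T\ge Q(a)$.

Let $v'$ be $v$ with its $i$th entry replaced by zero, and set $R_j=0$ for $j>\nu$. Since $\sum_jR_j=0$, we have $S_a(\hat\theta_T)=R_i+S'$, where $S'=\sum_{j\ne i}v_jR_j$ is a permutation statistic. Its conditional mean is $-R_i\sum_jv'_j/(n-1)=O(n^{-1/2})$. Its conditional variance is at most
\[
(n-2)^{-1}\sum_jv_j'^2\sum_jR_j^2\le C\epsilon .
\]
Each $v_j'^2$ has conditional mean at most $1/(\delta(n-1))$. Since $\I_{v'}\le\sum_j\sum_lp_{lj}v_l'^2$, both $\I_{v'}$ and $\sum_{j\le\nu}v_j'^2$ have conditional mean at most $C\epsilon$. By the triangle inequality,
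\[
\I_a^{1/2}\le\Big(\sum_jp_{ij}^2\Big)^{1/2}+\I_{v'}^{1/2}+|\bar v|\sqrt\nu,\qquad|\bar v|\sqrt\nu\le\nu^{-1/2}+\Big(\sum_{j\le\nu}v_j'^2\Big)^{1/2}.
\]
So, for large $n$, with conditional probability at least $1/2$ we have both $|S'|\le C\sqrt\epsilon$ and $\I_a\le C\{\bar w(\tau)\Wb(\tau)+\epsilon\}$.

\textbf{Step 4: conclusion.} Together with \eqref{eq:quiet}, this shows that for every large $\tau$,
\[
\limsup_{T\to\infty}\Pp(\hat Q_T\ge x_\tau)\ge c\,\tau^{-2}e^{-\bar\lambda\tau},\qquad x_\tau=\frac c{\bar w(\tau)\Wb(\tau)+\tau^{-2}} .
\]
As $\tau\bar w(\tau)\to0$, we have $x_\tau/\tau\to\infty$. But $\Pp(\chi_r^2\ge x)\le Ce^{-x/4}$, so (a) fails.

\textbf{The case $r=1$.} If $\E H^2<\infty$, then (b) and (c) both hold. Suppose that $\E H^2=\infty$. For every $K$,
\[
\frac{n\bar H_n^2}{\sum_{i\le n}H_i^2}\le\frac{2K^2n}{\sum_{i\le n}H_i^2}+\frac2n\#\{i\le n:|H_i|>K\}\to2\Pp(|H|>K)\quad\text{a.s.}
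\]
The left side therefore tends to zero, and so $h_n-\max_{i\le n}H_i^2/\sum_{i\le n}H_i^2\to0$ a.s. By the theorem of \cite{OBrien1980}, this last ratio tends to zero in probability if and only if (c) holds. \qed

\section{Proof of Theorem \ref{thm:power}}\label{app:power}

The cluster representation now gives a point $s$ with mark $\x$ a Poisson process of children with intensity $\vartheta^*g(\x)w^*(\cdot-s)$. The cluster size has a finite second moment. Define $N^\infty$, $D$, $\bar\lambda$ and $\Pp^0$ as before, with marks attached. Let $\underline\alpha$ be the smallest $\alpha$ in $\Theta$, and put
\[
R(\omega;\theta)=\sum_{s\in\omega,s>0}\frac{k(s;\theta)}{\lambda_\omega(s;\theta)}\le C\bar R(\omega),\qquad\bar R(\omega)=\sum_{s\in\omega,s>0}e^{-\underline\alpha s}.
\]

\textbf{Step 1: adding a point $v>0$ strictly increases $R$.} Let
\[
F(s)=e^{\alpha s}\lambda_\omega(s;\theta)=\eta e^{\alpha s}+\vartheta\alpha\sum_{s'\in\omega,s'<s}e^{\alpha s'},
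\]
so that $R=\vartheta\alpha\sum_{s\in\omega,s>0}1/F(s)$. Let $v_1<v_2<\cdots$ be the points of $\omega$ after $v$, and put $\beta=\vartheta\alpha e^{\alpha v}$. The new point changes $R/(\vartheta\alpha)$ by
\[
\frac1{F(v)}-\sum_j\Big\{\frac1{F(v_j)}-\frac1{F(v_j)+\beta}\Big\}.
\]
Since $F(v_{j+1})\ge F(v_j)+\beta$, the sum is bounded by a telescoping one. It is thus at most $1/F(v_1)<1/F(v)$.

\textbf{Step 2: the sign of the limit.} Under $\Pp^0$ the mark $\x_0$ of the origin has the common law of the marks. By the branching property, the strict descendants of the origin consist of a Poisson$(\vartheta^*g(\x_0))$ number of i.i.d.\ finite clusters in $(0,\infty)$. The rest of the configuration is independent of these and of $\x_0$. Its mean measure is $\bar\lambda\,ds$ plus a finite measure.

Hence $\E^0[\bar R\mid\x_0]\le C(1+g(\x_0))$. By Step 1, $\E^0[R\mid\x_0]=\pi_\theta(g(\x_0))$ with $\pi_\theta$ strictly increasing. Let $b(\x)=u^\top(H(\x)-\E H)$. Then $\E^0[|b(\x_0)|\bar R]<\infty$, and
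\[
\kappa(\theta):=\E^0[b(\x_0)R(\cdot;\theta)]=\mathrm{cov}\big(u^\top H,\ \pi_\theta(\Psi(u^\top H))\big)>0,
\]
because the second argument is a nonconstant nondecreasing function of the first. By dominated convergence $\kappa$ is continuous, so $\min_\Theta\kappa>0$.

\textbf{Step 3: the law of large numbers.} Let $a_i=u^\top(H_i-\bar H)$. As $\sum_{i\le N_T}a_i=0$,
\[
S_a(\theta)=\sum_{i\le N_T}a_i\Big\{\sum_{t_i<t_j\le T}\frac{k(t_j-t_i;\theta)}{\lambda(t_j;\theta)}+\vartheta e^{-\alpha(T-t_i)}\Big\}.
\]
Uniformly in $\theta$, this differs by $o_P(T)$ from $\sum_{t\in N^\infty\cap(0,T]}b(\x_t)R(N^\infty-t;\theta)$, for the following four reasons.
\begin{enumerate}[(i)]
\item Replacing $a_i$ by $b(\x_i)$ costs $o_P(1)\sum_{i\le N_T}(1+\bar R(\xi_i))=o_P(T)$.
\item Dropping the last term in the braces, and including the points $t_j>T$, costs at most
\[
C\sum_{t_i\le T}|b(\x_i)|e^{-\underline\alpha(T-t_i)}\Big(1+\sum_{t_j>T}e^{-\underline\alpha(t_j-T)}\Big)=O_P(1).
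\]
\item For $t\in N$, $|R(N-t;\theta)-R(N^\infty-t;\theta)|$ is at most
\[
C\sum_{s\in D,s>t}e^{-\underline\alpha(s-t)}+C\sum_{s\in N,s>t}e^{-\underline\alpha(s-t)}\sum_{s'\in D,s'<s}e^{-\underline\alpha(s-s')}.
\]
The process $D$ is independent of the marked process $N$, and its mean density tends to zero. So the conditional mean of this bound is $e(t)(1+\bar R(N-t))$ at most, with $e$ bounded and $e(t)\to0$.
\item $D(0,T]=o_P(T)$, so the points of $D$ contribute $o_P(T)$, by truncation of the integrable variable $|b|\bar R$.
\end{enumerate}
The ergodic theorem in $C(\Theta)$ now gives $\sup_\theta|T^{-1}S_a(\theta)-\bar\lambda\kappa(\theta)|\to^P0$. Hence $S_a(\hat\theta_T)\ge cT$ with probability tending to one.

Finally, $\max_{i\le N_T}|H_i|^2=o_P(T)$ as in the proof of Corollary \ref{cor:stat}, so that $\I_a(\hat\theta_T)\le N_T\max_{i\le N_T}a_i^2=o_P(T^2)$. Therefore $\hat Q_T\ge Q(a)\to^P\infty$. \qed

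\end{document}
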